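\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rmrk}[theorem]{Remark}
\newenvironment{remark}{\begin{rmrk}\em}{\end{rmrk}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}{\overline{\mu}}
\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}
\newcommand{\proof}{\noindent\textsc{Proof.} }
\newcommand{\proofof}[1]{\noindent\textsc{Proof of #1.} }

\begin{document}

\title{\textbf{Global-local mixing for maps with an indifferent fixed
point: a proof by truncation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Bonanno, Giulietti and Lenci on
global-local mixing for expanding maps of the interval and of the half-line
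with an indifferent fixed point. The original proof constructs a density that
stays monotonic under the transfer operator. We instead cut off the top of the
density at every step, and observe that the discarded masses telescope. One
argument covers both classes of maps. It does not rely on exactness, and it
needs no convexity or orientation hypothesis on the branches away from the
fixed point.
\end{abstract}

\section{Introduction}

When an expanding map $T$ has a sufficiently flat indifferent fixed point, its
natural invariant measure $\mu$ is infinite and the usual notion of mixing has
to be replaced. One replacement, due to Lenci \cite{l10,l13}, is
\emph{global-local mixing}. It asks that
\begin{equation}\label{intro}
  \lim_{n\to\infty}\mu\big((F\circ T^n)\,g\big)=\avg(F)\,\mu(g)
\end{equation}
for every integrable $g$ and every bounded $F$ whose averages over large boxes
converge to a limit $\avg(F)$. Here $\mu(g):=\int g\,d\mu$.

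Bonanno, Giulietti and Lenci proved (\ref{intro}) for a class of maps of
$(0,1)$ and a class of maps of $\R^+$ \cite[Thms.~2.6 and 2.13]{bgl}. They use
exactness to reduce the problem to a single $g$, and they choose $g$ so that
its iterates $P^ng$ under the transfer operator are all monotonic. A monotonic
function can be sliced into indicator functions of boxes, and so tested
against $F$. Most of the labor goes into the two inputs of this scheme. The
first is an invariant cone of monotonic functions, which is built separately
for each class and, on the interval, requires a long computation with concave
functions. The second is exactness, whose proof on the half-line fills an
appendix.

Bonanno and Lenci \cite{bl} later shortened the cone argument for maps with
increasing branches, and extended the scheme to the classical
Pomeau-Manneville maps. Canestrari and Lenci \cite{cl} used other cones to
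treat more general maps, for a smaller class of observables $F$. Coates and
Melbourne \cite{cm} covered a wide range of systems whose return times have
power-law tails, starting from deep results of operator renewal theory such as
\cite{mt}. All of these works use exactness.

Here we keep the slicing and dispense with both inputs. Let $J$ be the
complement of the domain of the neutral branch. On a function that is constant
on $J$, the operator $P$ acts by a formula involving only the neutral branch,
and monotonicity is visibly preserved. The image need not be constant on $J$,
so we cut it down until it is, and repeat. Each cut costs at most $\mu(J)$
times the drop in height. The total cost, over all times, is therefore at most
$\mu(J)$ times the initial height, which is negligible if we start from the
uniform density on a large box. An application of the Lebesgue differentiation
theorem then transfers the conclusion to all densities. The repeated
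truncation is, to our knowledge, new; the origin of the other steps is
indicated where they occur.

Section \ref{sec-setup} describes the maps and states the results. Section
\ref{sec-box} contains the truncation argument and Section \ref{sec-glm}
completes the proof. A distortion estimate of classical type is proved in
Appendix \ref{sec-dist}. Apart from textbook analysis, the only result we
import is the existence of $\mu$, which is needed to state the theorem.

\section{Setup and results}\label{sec-setup}

We adopt the setting and the labels of \cite{bgl}. The Lebesgue measure is
denoted by $m$, and the words `increasing' and `decreasing' are meant in the
weak sense.

\subsection{Maps of the unit interval}

Let $X:=(0,1)$, and let $0=a_0<a_1<\cdots$ be a sequence that either ends at
$1$ or converges to $1$. Put $I_j:=(a_j,a_{j+1})$. We consider maps $T$ of $X$
such that, for some $\Lambda>1$ and $K>0$:
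\begin{itemize}
\item[(A1)] each $T|_{I_j}$ extends to a $C^2$ bijection
  $\tau_j:[a_j,a_{j+1}]\to[0,1]$;
\item[(A2)] $|\tau_j'|\ge\Lambda$ for $j\ge1$;
\item[(A3)] $|\tau_j''|\le K|\tau_j'|^2$ for $j\ge0$;
\item[(A4)] $\tau_0$ is convex, $\tau_0(0)=0$, $\tau_0'(0)=1$, and
  $\tau_0'>1$ on $(0,a_1]$.
\end{itemize}
By a theorem of Thaler \cite{t80,t83}, such a map preserves an infinite
measure $\mu=h\,m$, unique up to a factor, whose density $h$ is positive and
is bounded outside every neighborhood of $0$. We write $\omega:=0$ for the
indifferent fixed point. A \emph{box} is an interval $[a,1)$ with $0<a<1$.

\subsection{Maps of the half-line}

Let $X:=\R^+=(0,+\infty)$, and let $+\infty=a_0>a_1>\cdots$ be a sequence that
either ends at $0$ or converges to $0$. Put $I_j:=(a_{j+1},a_j)$. The
hypotheses are now:
\begin{itemize}
\item[(B1)] $T$ maps each $I_j$ bijectively onto $\R^+$, and $T|_{I_j}$ has a
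  $C^2$ extension $\tau_j$ to the endpoint where it tends to $0$;
\item[(B2)] $|\tau_j'|\ge\Lambda>1$ for $j\ge1$;
\item[(B3)] $|\tau_j''|\le K|\tau_j'|^2$ for $j\ge0$;
\item[(B4)] $u(x):=x-\tau_0(x)$ is positive and convex, $u(x)\to0$ as
  $x\to+\infty$, and $u''$ is decreasing;
\item[(B5)] $T$ preserves $m$.
\end{itemize}
In this case $\mu:=m$, $h:=1$ and $\omega:=+\infty$. A \emph{box} is an
interval $(0,a]$ with $a>0$.

\subsection{Global-local mixing}

The following notation serves both cases. The set $J:=X\setminus I_0$ is a box
with endpoint $a_1$. The inverse branches are $\phi_j:=\tau_j^{-1}$, and
$\phi_j(X)\subset J$ for $j\ge1$. By (A4) or (B4), $\phi_0$ moves every point
strictly toward $\omega$, we have $0<\phi_0'\le1$, and $\phi_0'$ increases
toward $\omega$.

Write $\langle F,g\rangle:=\mu(Fg)$ for $F\in L^\infty(\mu)$ and
$g\in L^1(\mu)$. The transfer operator, defined by
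$\langle F\circ T,g\rangle=\langle F,Pg\rangle$, is
\begin{equation}\label{transfer}
  Pg=\sum_j |\phi_j'|\,\frac{h\circ\phi_j}{h}\;g\circ\phi_j .
\end{equation}
It is positive and preserves integrals. Since $\mu$ is invariant, the weights
in (\ref{transfer}) add up to $1$ almost everywhere. The weight of the neutral
branch is
\[
  \chi:=\phi_0'\,\frac{h\circ\phi_0}{h}.
\]

For a box $V$ set $\mu_V(F):=\mu(V)^{-1}\int_VF\,d\mu$. A \emph{global
observable} is a function $F\in L^\infty(\mu)$ for which
$\avg(F):=\lim_{V\nearrow X}\mu_V(F)$ exists. A \emph{local observable} is a
function $g\in L^1(\mu)$; it is a \emph{density} if $g\ge0$ and $\mu(g)=1$.
The map $T$ is {\bf (GLM2)} if (\ref{intro}) holds for all global $F$ and all
local $g$.

\begin{theorem}\label{main}
Suppose that either
\begin{itemize}
\item[(a)] $T$ is a map of $(0,1)$ satisfying {\rm (A1)-(A4)}, and $\chi$ is
  decreasing; or
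\item[(b)] $T$ is a map of $\R^+$ satisfying {\rm (B1)-(B5)}.
\end{itemize}
Then $T$ is {\bf (GLM2)}.
\end{theorem}

\begin{remark}
This contains both theorems of \cite{bgl}. Theorem 2.6 there concerns maps
with two branches satisfying (A1)-(A4) and four more conditions: $\phi_1$ is
decreasing; $\phi_0+\phi_1$ is increasing and concave; $\chi$ is
differentiable, strictly decreasing and convex; and
$\phi_0'\,(h\circ\phi_0)+\phi_1'\,(h\circ\phi_1)\ge0$. Of these we keep only
the monotonicity of $\chi$. Theorem 2.13 there assumes (B1)-(B5) and that
$\tau_j$ is increasing and convex for all $j\ge1$; we drop this last
condition. We make no claim to recover the results of \cite{bl,cm} on interval
maps for which $\chi$ is not known to be monotonic.
\end{remark}

The heart of the matter is that the limit defining $\avg$ is uniform along the
dynamics.

\begin{proposition}\label{uniform}
Under the hypotheses of Theorem \ref{main}, every global observable $F$
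satisfies
\[
  \lim_{V\nearrow X}\ \sup_{n\ge0}\big|\mu_V(F\circ T^n)-\avg(F)\big|=0 .
\]
\end{proposition}

From now on we call a function \emph{monotonic} if it is non-negative and
decreases toward $\omega$. The general criterion \cite[Thm.~5.2]{bgl} is not
needed for Theorem \ref{main}, but it follows from our lemmas in a few lines,
so we include it.

\begin{proposition}\label{criterion}
Let $T$ satisfy {\rm (A1)-(A4)} or {\rm (B1)-(B5)}. If there is a density $g$
such that $P^ng$ is monotonic for all $n$, then $T$ is {\bf (GLM2)}.
\end{proposition}

\begin{remark}
For the map $x\mapsto x+x^2$ mod $1$ one has $h(x)=1/x+1/(1+x)$ and
$\chi(x)=(1+x)/(1+2x)$, so case (a) applies directly. For the Farey map one
has $h(x)=1/x$ and $\chi(x)=1/(1+x)$. This map violates (A2), but it is
covered as well; see Remark \ref{farey}.
\end{remark}

\section{Averages over large boxes}\label{sec-box}

In this section we prove Proposition \ref{uniform}. If a local observable $g$
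equals a constant $c$ on $J$, then $g\circ\phi_j=c$ for all $j\ge1$, and
(\ref{transfer}) becomes
\begin{equation}\label{key}
  Pg=c-\chi\cdot(c-g\circ\phi_0).
\end{equation}
We use the right-hand side to define $Pg$ at every point. Under the hypotheses
of Theorem \ref{main}, $\chi$ increases toward $\omega$: this is assumed in
case (a), while $\chi=\phi_0'$ in case (b). Being monotone, $\chi$ satisfies
$0\le\chi\le1$ everywhere.

\begin{lemma}[Truncation]\label{trunc}
Under the hypotheses of Theorem \ref{main}, for every box $V\supseteq J$ there
are monotonic functions $g_n\le1$, $n\ge0$, such that
\[
  g_n\le P^n1_V \ \text{ a.e.}
  \qquad\text{and}\qquad \mu(P^n1_V-g_n)\le\mu(J).
\]
\end{lemma}

\proof We construct monotonic local observables $g_n$, each equal to a
constant $c_n$ on $J$, starting from $g_0:=1_V$ and $c_0:=1$. Given $g_n$, the
functions $\chi$ and $c_n-g_n\circ\phi_0$ increase toward $\omega$ and take
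values in $[0,1]$ and $[0,c_n]$, respectively. By (\ref{key}), $Pg_n$ is
monotonic and at most $c_n$. Define
\[
  c_{n+1}:=Pg_n(a_1),\qquad g_{n+1}:=\min\{Pg_n,\,c_{n+1}\}.
\]
Then $g_{n+1}$ is monotonic, equals $c_{n+1}$ on $J$, and equals $Pg_n$
outside $J$. Hence $0\le c_{n+1}\le c_n$ and
\[
  0\le Pg_n-g_{n+1}\le(c_n-c_{n+1})\,1_J .
\]
It follows that
\[
  P^n1_V-g_n=\sum_{k=0}^{n-1}P^{\,n-1-k}(Pg_k-g_{k+1})
\]
is non-negative, with integral at most $(c_0-c_n)\,\mu(J)\le\mu(J)$.
\qed

The next lemma is the slicing argument from the proof of
\cite[Thm.~5.2]{bgl}. A single cut of the above form also appears in that
proof, applied to a function already known to be monotonic.

\begin{lemma}[Slicing]\label{slice}
Let $F$ be a global observable with $\avg(F)=0$, and let $\eps>0$. There is a
box $W$ such that, for every monotonic local observable $f$,
\[
  |\langle F,f\rangle|\le\eps\,\mu(f)+\|F\|_\infty\,\langle1_W,f\rangle .
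\]
\end{lemma}

\proof Choose $W$ so that $|\mu_V(F)|\le\eps$ for all boxes $V\supseteq W$.
Any other box is contained in $W$, so the inequality holds whenever $f$ is the
indicator function of a box. In general $f=\int_0^\infty1_{\{f>t\}}\,dt$, and
each set $\{f>t\}$ is empty or, up to one point, a box. Integrate in $t$.
\qed

\proofof{Proposition \ref{uniform}} Subtracting a constant, assume
$\avg(F)=0$. Fix $\eps>0$ and take $W$ from Lemma \ref{slice}. For a box
$V\supseteq J$, the functions of Lemma \ref{trunc} satisfy $g_n\le1$ and
$\mu(g_n)\le\mu(V)$. Therefore, for all $n$,
\begin{align*}
  \Big|\int_VF\circ T^n\,d\mu\Big|=|\langle F,P^n1_V\rangle|
  &\le|\langle F,g_n\rangle|+\|F\|_\infty\,\mu(J)\\
  &\le\eps\,\mu(V)+\|F\|_\infty\big(\mu(W)+\mu(J)\big).
\end{align*}
Divide by $\mu(V)$, then let $V\nearrow X$ and $\eps\to0$.
\qed

\section{Proof of (GLM2)}\label{sec-glm}

It remains to pass from large boxes to arbitrary densities. We use the
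following estimate, proved in Appendix \ref{sec-dist}.

\begin{lemma}\label{dist}
Assume {\rm (A1)-(A4)} or {\rm (B1)-(B5)}, and let $V\supseteq J$ be a box.
Let $\phi$ range over the finite compositions of inverse branches.
\begin{itemize}
\item[(a)] There is $D=D(V)$ such that $\sup_V|\phi'|\le D\inf_V|\phi'|$ for
  all $\phi$.
\item[(b)] All but countably many $x\in X$ lie in arbitrarily short intervals
  of the form $\phi(V)$.
\end{itemize}
\end{lemma}

For $F\in L^\infty(\mu)$ and a density $g$, set
\[
  \ell(F,g):=\limsup_{n\to\infty}|\langle F\circ T^n,g\rangle| .
\]

\begin{lemma}\label{indep}
Under {\rm (A1)-(A4)} or {\rm (B1)-(B5)}, the number $\ell(F):=\ell(F,g)$ does
not depend on the density $g$.
\end{lemma}

For an exact map this is immediate from Lin's theorem \cite{lin}, which gives
$\|P^n(f-g)\|_1\to0$ for any two densities; compare \cite[Lem.~3.6]{l13}. A
reader who grants exactness can thus skip Lemma \ref{dist} and the next proof.
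Our direct argument combines the weak-$*$ compactness behind Lin's theorem
with the classical use of bounded distortion at a Lebesgue point.

\medskip
\proof By symmetry it suffices to show that $\ell(F,f)\le\ell(F,g)$ for any
two densities $f,g$. Since $\ell(F,\cdot)$ is continuous in $L^1(\mu)$, we may
assume that $g$ vanishes outside a box $V\supseteq J$ and that $gh\le M$ for
some constant $M$. By weak-$*$ compactness there are $n_k\to\infty$ and
$G\in L^\infty(\mu)$ such that $F\circ T^{n_k}\to G$ weak-$*$ and
$|\langle G,f\rangle|=\ell(F,f)$. So it is enough to prove that
$|G|\le\ell(F,g)$ almost everywhere.

Let $\phi$ be a composition of $n$ inverse branches, and let $G_n$ be a
weak-$*$ limit of a subsequence of $(F\circ T^{n_k-n})_k$. Then
$|\langle G_n,g\rangle|\le\ell(F,g)$. Moreover $G_n\circ T^n=G$, because
composition with $T^n$ is the adjoint of $P^n$ and hence weak-$*$ continuous.
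Thus $G_n=G\circ\phi$ almost everywhere.

Put $I:=\phi(V)$. Lemma \ref{dist}(a) gives $|\phi'|\ge m(I)/(D\,m(V))$ on
$V$. Changing variables, we find for any $x$ that
\[
  |G(x)|-\ell(F,g)\le\int_V|G\circ\phi-G(x)|\,g\,d\mu
  \le\frac{MD\,m(V)}{m(I)}\int_I|G-G(x)|\,dm .
\]
Almost every $x$ is a Lebesgue point of $G$ and, by Lemma \ref{dist}(b), lies
in arbitrarily short intervals $I$ of this form. Along them the right-hand
side tends to $0$.
\qed

\proofof{Theorem \ref{main}} By linearity in $F$ and $g$, it suffices to prove
that $\ell(F)=0$ when $\avg(F)=0$. Computing $\ell(F)$ with the density
$1_V/\mu(V)$, we get
\begin{equation}\label{last}
  \ell(F)\le\sup_{n\ge0}|\mu_V(F\circ T^n)|
\end{equation}
for every box $V$. By Proposition \ref{uniform}, the right-hand side tends to
$0$ as $V\nearrow X$.
\qed

\proofof{Proposition \ref{criterion}} Let $\avg(F)=0$ and $\eps>0$. Lemma
\ref{slice} with $f=P^ng$ gives $\ell(F)\le\eps+\|F\|_\infty\,\ell(1_W)$.
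Inequality (\ref{last}) uses only Lemma \ref{indep}, so it applies to $1_W$.
Together with the invariance of $\mu$, it gives $\ell(1_W)\le\mu(W)/\mu(V)$
for every box $V$. Hence $\ell(1_W)=0$, and so $\ell(F)=0$.
\qed

\appendix
\section{Appendix: Distortion of the inverse branches}\label{sec-dist}

Estimates of this kind go back to \cite{r,t80}. For the half-line, compare
\cite[App.~A]{bgl}, where the monotonicity of $u''$ serves the same purpose.

\medskip
\proofof{Lemma \ref{dist}} Write $N\phi:=|\phi''/\phi'|$. Then
\begin{equation}\label{chain}
  N(\phi\circ\psi)\le(N\phi\circ\psi)\,|\psi'|+N\psi,
  \qquad
  N\phi_j=\frac{|\tau_j''|}{|\tau_j'|^2}\circ\phi_j\le K .
\end{equation}

We first bound $N(\phi_0^k)$ on $V$, uniformly in $k$. For $x\in V$ put
$x_i:=\phi_0^i(x)$ and $d_i:=|x_{i+1}-x_i|$. Since $(\phi_0^i)'$ increases
toward $\omega$, the Mean Value Theorem between $x_0$ and $x_1$ gives
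$(\phi_0^i)'(x)\le d_i/d_0$. By (\ref{chain}),
\[
  N(\phi_0^k)(x)\le\sum_{i=0}^{k-1}N\phi_0(x_i)\,(\phi_0^i)'(x)
  \le K+\frac1{d_0}\sum_{i\ge1}N\phi_0(x_i)\,d_i .
\]
On the interval, the last sum is at most $K$. On the half-line, $\tau_0'\ge1$
gives $N\phi_0(x_i)\le u''(x_{i+1})$. As $u''$ is decreasing and $u'\le0$, the
sum is then at most $\int_{a_1}^\infty u''\,dm\le|u'(a_1)|$. Finally,
$d_0=|\phi_0(x)-x|$ is continuous and positive on the closure of $V$, which is
compact. So $N(\phi_0^k)\le C$ on $V$, with $C$ independent of $k$.

Every composition of inverse branches can be written as
\[
  \phi=\beta_r\circ\cdots\circ\beta_1\circ\phi_0^k,
  \qquad\beta_i=\phi_0^{k_i}\circ\phi_{j_i},
\]
with $r,k,k_i\ge0$ and $j_i\ge1$. Since $\phi_{j_i}(X)\subset J\subseteq V$,
we have $|\beta_i'|\le1/\Lambda$ and $N\beta_i\le C+K$ on all of $X$. Hence,
on $V$,
\[
  |\phi'|\le\Lambda^{-r},\qquad
  N\phi\le C+(C+K)\sum_{i\ge0}\Lambda^{-i}=:C' .
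\]
This proves (a) with $D:=e^{C'm(V)}$.

For (b), discard the countably many $x$ whose orbit meets some $a_j$. No other
orbit can stay in $I_0$ from some time on, for it would move monotonically
away from $\omega$ and converge to a fixed point of $\tau_0$ different from
$\omega$. So $T^n(x)\in J$ for infinitely many $n$. For such an $n$, let
$\phi$ be the composition of $n$ inverse branches that takes $T^n(x)$ back to
$x$. Then $x\in\phi(V)$ and $m(\phi(V))\le\Lambda^{-r}m(V)$. Here $r$ is the
number of visits to $J$ before time $n$, which tends to infinity.
\qed

\begin{remark}\label{farey}
Once $\mu$ is given, (A2) enters only through Lemma \ref{dist}. For the Farey
map, whose inverse branches are $x/(1+x)$ and $1/(1+x)$, that lemma can be
checked directly. By induction, a composition $\phi$ of $n$ inverse branches
is a M\"obius map with $|\phi'(x)|=(px+q)^{-2}$, for integers $p\ge0$ and
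$q\ge1$ with $p+q>n$. On $V=[a,1)$ we have $a(p+q)\le px+q\le p+q$. This gives
(a) with $D=a^{-2}$. It also gives $|\phi'|\le(an)^{-2}$ on $V$, from which
(b) follows as above. So the Farey map is {\bf (GLM2)}.
\end{remark}

\begin{thebibliography}{BGL}
\footnotesize

\bibitem[BGL]{bgl} \textsc{C.~Bonanno, P.~Giulietti and M.~Lenci},
\emph{Infinite mixing for one-dimensional maps with an indifferent fixed
point}, Nonlinearity \textbf{31} (2018), 5180--5213; arXiv:1708.09369.

\bibitem[BL]{bl} \textsc{C.~Bonanno and M.~Lenci}, \emph{Pomeau-Manneville
maps are global-local mixing}, Discrete Contin.\ Dyn.\ Syst.\ \textbf{41}
(2021), 1051--1069.

\bibitem[CL]{cl} \textsc{G.~Canestrari and M.~Lenci}, \emph{Uniformly global
observables for 1D maps with an indifferent fixed point}, arXiv:2405.05948.

\bibitem[CM]{cm} \textsc{D.~Coates and I.~Melbourne}, \emph{Global-local
mixing for infinite measure dynamical systems}, arXiv:2505.07492.

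\bibitem[L1]{l10} \textsc{M.~Lenci}, \emph{On infinite-volume mixing}, Comm.\
Math.\ Phys.\ \textbf{298} (2010), 485--514.

\bibitem[L2]{l13} \textsc{M.~Lenci}, \emph{Exactness, K-property and infinite
mixing}, Publ.\ Mat.\ Urug.\ \textbf{14} (2013), 159--170.

\bibitem[Li]{lin} \textsc{M.~Lin}, \emph{Mixing for Markov operators},
Z.~Wahrsch.\ Verw.\ Gebiete \textbf{19} (1971), 231--242.

\bibitem[MT]{mt} \textsc{I.~Melbourne and D.~Terhesiu}, \emph{Operator renewal
theory and mixing rates for dynamical systems with infinite measure}, Invent.\
Math.\ \textbf{189} (2012), 61--110.

\bibitem[R]{r} \textsc{A.~R\'enyi}, \emph{Representations for real numbers and
their ergodic properties}, Acta Math.\ Acad.\ Sci.\ Hungar.\ \textbf{8}
(1957), 477--493.

\bibitem[T1]{t80} \textsc{M.~Thaler}, \emph{Estimates of the invariant
densities of endomorphisms with indifferent fixed points}, Israel J.\ Math.\
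\textbf{37} (1980), 303--314.

\bibitem[T2]{t83} \textsc{M.~Thaler}, \emph{Transformations on $[0,1]$ with
infinite invariant measures}, Israel J.\ Math.\ \textbf{46} (1983), 67--96.

\end{thebibliography}

\end{document}
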